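\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ovr}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\title{Stationary level surfaces of nonlinear diffusion:\\
a short proof of the sphere theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $u_t=\Delta\phi(u)$ in a domain with bounded boundary, with initial value $0$ and boundary value $1$. Magnanini and Sakaguchi proved that the boundary is a sphere if, at each time, $u$ is constant on the boundary of a fixed interior subdomain. We give a short proof which uses only maximum principles. The nonlinear Varadhan formula, which is the hard part of the known proof, follows from one explicit barrier, used once forward and once backward in time. Symmetry then follows from one reflection for each direction, in a plane determined by the midpoints of chords. The argument also covers the Cauchy problem.
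\end{abstract}

\section{Introduction}

\subsection{Background}

In \cite{MS10}, Magnanini and Sakaguchi studied the bounded solution $u=u(x,t)$ of
\begin{alignat}{2}
u_t&=\Delta\phi(u)\quad&&\text{in }\Om\times(0,+\infty),\label{eq}\\
u&=1&&\text{on }\pa\Om\times(0,+\infty),\label{bc}\\
u&=0&&\text{on }\Om\times\{0\}.\label{ic}
\end{alignat}
Here $\Om$ is a domain in $\RN$, $N\ge2$, and
\begin{equation}\label{phi}
\phi\in C^2(\mathbb R),\qquad \phi(0)=0,\qquad 0<\delta_1\le\phi'\le\delta_2
\end{equation}
for two constants $\delta_1,\delta_2$. Their main theorem is a nonlinear counterpart of their result \cite{MS02} for the heat equation.

\begin{theoremA}[{\cite[Theorem 1.2]{MS10}}]
Let $\pa\Om$ be bounded and of class $C^2$, and let $D$ be a $C^2$ domain with $\ovr D\subset\Om$. If there is a function $a$ such that
\begin{equation}\label{level}
u(x,t)=a(t)\quad\text{for all }(x,t)\in\pa D\times(0,+\infty),
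\end{equation}
then $\pa\Om$ is a sphere.
\end{theoremA}

The known proof has two ingredients. The first is an extension of Varadhan's formula \cite{Va}:
\begin{equation}\label{varadhan}
\lim_{t\to0^+}-4t\,\Phi(u(x,t))=d(x)^2,
\end{equation}
where
\[
\Phi(s)=\int_1^s\frac{\phi'(\xi)}{\xi}\,d\xi,\qquad d(x)=\dist(x,\pa\Om).
\]
In \cite{MS10} this is obtained by a vanishing viscosity argument. Varadhan's linear theorem gives rough bounds, and a Bernstein gradient estimate and a H\"older estimate in time give compactness. The limit is then identified by a uniqueness theorem for viscosity solutions of a Hamilton--Jacobi equation with infinite initial values. The extension to more general domains in \cite{MS12} is deduced from this result.

The second ingredient is the method of moving planes of Aleksandrov and Serrin \cite{Se}. In \cite{MS10} it is applied to $\Om$ or to its complement. In \cite{MS13} it is applied to $D$ or to its complement, which allows weaker regularity assumptions; see also \cite{CMS}. That proof still quotes \eqref{varadhan} from \cite{MS10,MS12}.

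\subsection{Main results}

We give direct proofs of \eqref{varadhan} and of Theorem A, under the weaker hypotheses of \cite{MS13}. From now on $\Om$ is a domain, bounded or not, such that
\begin{equation}\label{domain}
\pa\Om\ \text{is nonempty and bounded, and}\quad\pa\Om=\pa(\RN\setminus\ovr\Om).
\end{equation}
Every domain in Theorem A satisfies \eqref{domain}. The solution $u$ is bounded, is of class $C^{2,1}$ in $\Om\times(0,+\infty)$, and is continuous on $\ovr\Om\times(0,+\infty)$. Initial values are always taken in $L^1_{\rm loc}$.

\begin{theorem}\label{th:var}
Let $u$ solve \eqref{eq}--\eqref{ic}. Then \eqref{varadhan} holds uniformly on every bounded subset of $\Om$.
\end{theorem}

\begin{theorem}\label{th:sphere}
Let $D$ be a $C^1$ domain with $\ovr D\subset\Om$. If the solution of \eqref{eq}--\eqref{ic} satisfies \eqref{level}, then $\pa\Om$ and $\pa D$ are concentric spheres.
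\end{theorem}

The main simplification is in Theorem \ref{th:var}. If $V$ is the logarithm of a Gaussian with a suitable power of time in front, then $\Phi^{-1}(V)$ is a subsolution of \eqref{eq} after the singular time and a supersolution before it. Two comparisons with this function replace the whole viscosity argument, and the linear theorem is not needed.

The substitution $\Phi(u)$ is that of \cite{MS10}. A fundamental solution with its pole outside $\Om$ was used as a lower barrier by Berti and Magnanini \cite{BM} for the game-theoretic $p$-Laplacian, which is a homogeneous operator; their upper bound uses a Laplace transform. The backward Gaussian is familiar from the classical uniqueness proof for the heat equation \cite[\S2.3.3]{Ev}. What we add is the observation that both functions survive the nonlinearity $\phi$.

In Theorem \ref{th:sphere} we keep the reflection argument of \cite{MS10}. Lemma \ref{le:parallel}, and the idea of transferring a reflection from $D$ to $\Om$, come from \cite{MS13}. We do not move the plane, however: we place it directly at the highest midpoint of a family of parallel chords. For convex bodies, this description of the critical plane appears in \cite{BMS}. Here it removes the analysis of tangency and of the components of $\pa\Om$, and it gives the equation of the sphere in one line.

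Two further results of \cite{MS10} are not reproved here. They are the variant in which $a$ depends on the component of $\pa D$, and the results for the heat flow on $\mathbb S^N$ and $\mathbb H^N$.

We use only the following standard facts from parabolic theory, in which $O$ is a domain in $\RN$.

\medskip\noindent
{\it Comparison principle} (see \cite[Theorem A.1]{MS12}). Let $v,w$ be bounded functions in $C^{2,1}(O\times(0,T])\cap C(\ovr O\times(0,T])$ with
\[
v_t-\Delta\phi(v)\le0\le w_t-\Delta\phi(w).
\]
If $v\le w$ on $\pa O\times(0,T]$ and initially, then $v\le w$ in $O\times(0,T]$.

\medskip\noindent
{\it Strong maximum principle and Hopf's lemma} \cite[Chapter 3]{PW}. Let $W\ge0$ be a classical solution of $W_t=\alpha\Delta W+bW$ in $O\times(0,+\infty)$, with $\delta_1\le\alpha\le\delta_2$ and $b$ locally bounded. If $W(x_0,t_0)=0$ for some $x_0\in O$ and $t_0>0$, then $W=0$ in $O\times(0,t_0]$. If instead $W>0$, and $W$ vanishes on a flat part of $\pa O$ up to which $W$ is $C^1$ and $b$ is locally bounded, then the normal derivative of $W$ is nonzero there.

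\medskip
In particular, $0<u<1$ in $\Om\times(0,+\infty)$.

Section \ref{sec:sym} deduces Theorem \ref{th:sphere} from Theorem \ref{th:var}, which is proved independently in Section \ref{sec:short}. Section \ref{sec:cauchy} treats the Cauchy problem.

\section{The symmetry result}\label{sec:sym}

Assume the hypotheses of Theorem \ref{th:sphere}, and put $\rho(x)=\dist(x,\ovr D)$.

\begin{lemma}\label{le:parallel}
The set $\pa D$ is compact, and $\Om=\{\rho<R\}$ for some $R>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:var} and \eqref{level}, $d$ equals a constant $R>0$ on $\pa D$. Hence $\pa D$ is compact, and the open set $U=\{\rho<R\}$ is contained in $\Om$.

Let $y\in\pa U$. Choose $p\in\pa D$ with $|y-p|=\rho(y)=R$, and then $z\in\pa\Om$ with $|z-p|=R$. Neither $y$ nor $z$ lies in $U$, so both balls $B_R(y)$ and $B_R(z)$ touch $D$ from outside at $p$. Since $D$ is of class $C^1$, both centers equal $p+R\nu$, where $\nu$ is the outer unit normal to $D$ at $p$. Thus $y=z\notin\Om$. So $U$ is open and closed in $\Om$, and $U=\Om$.
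\end{proof}

In the next lemma $H$ is an open half-space, $\pi=\pa H$ has unit normal $\ell$, and $*$ denotes reflection in $\pi$.

\begin{lemma}\label{le:reflect}
Suppose that
\begin{equation}\label{fold}
(\Om\cap H)^*\subset\Om
\end{equation}
and that $\Om^*\ne\Om$. Then, for every $t>0$,
\[
u(x^*,t)<u(x,t)\ \text{ for }x\in\Om\cap H,\qquad
\pa_\ell u(x,t)\ne0\ \text{ for }x\in\Om\cap\pi.
\]
\end{lemma}

\begin{proof}
The function $u^*(x,t)=u(x^*,t)$ solves \eqref{eq} in $\Om\cap H$ and vanishes initially. On the boundary of this set we have either $u^*=u$ or $u^*\le1=u$. By comparison in each component, $W=\phi(u)-\phi(u^*)\ge0$. Moreover,
\[
W_t=\phi'(u)\Delta W+\bigl(\phi'(u)-\phi'(u^*)\bigr)\Delta\phi(u^*)=\phi'(u)\Delta W+bW,
\]
where, by \eqref{phi}, $b$ is locally bounded in $(\Om\cap\ovr H)\times(0,+\infty)$.

Suppose that $W(\cdot,t)$ vanishes at a point of a component $C$ of $\Om\cap H$. Then it vanishes on $\ovr C$. Since $u<1$ in $\Om$ and $u=1$ on $\pa\Om$, a point $x\in\ovr C$ lies in $\Om$ if and only if $x^*$ does. Hence
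\[
S=\Om\cap(\ovr C\cup\ovr C{}^{\,*})
\]
is symmetric about $\pi$, and it is closed in $\Om$. It is also open: its points off $\pi$ lie in $C\cup C^*$, and a small ball centered at a point of $S\cap\pi$ has one half in $C$ and the other in $C^*$. Thus $\Om=S$ is symmetric, contrary to assumption.

Therefore $W>0$ in $\Om\cap H$. On $\Om\cap\pi$, Hopf's lemma gives $2\phi'(u)\,\pa_\ell u=\pa_\ell W\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sphere}]
Since $\pa D$ is compact and $N\ge2$, one of the nonempty open sets $D$ and $\RN\setminus\ovr D$ is bounded. Call it $E$, and note that $\pa E\subset\pa D$.

Fix a unit vector $\ell$. By a \emph{chord} we mean a segment $[p,q]$ parallel to $\ell$, with distinct endpoints $p,q\in\pa D$. Every line through $E$ parallel to $\ell$ contains one. Put
\begin{equation}\label{lambda}
\lambda=\sup\Bigl\{\frac{p+q}2\cdot\ell\ :\ [p,q]\text{ is a chord}\Bigr\},\qquad
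\pi=\{x\cdot\ell=\lambda\}.
\end{equation}

\smallskip\noindent
{\it Step 1: \eqref{fold} holds for one side $H$ of $\pi$.}
Let $x\in E$ with $x\cdot\ell>\lambda$. The maximal open segment in $E$ through $x$ parallel to $\ell$ has its endpoints on $\pa D$. Its midpoint therefore lies in $\{y\cdot\ell\le\lambda\}$, and so the segment contains $x^*$. Thus $x^*\in E$.

Take $H=\{x\cdot\ell>\lambda\}$ if $E=D$, and $H=\{x\cdot\ell<\lambda\}$ otherwise. In both cases we have shown that $(\ovr D\cap H)^*\subset\ovr D$.

Now let $x\in H$, and let $y\in\ovr D$ be a point nearest to $x$. If $y\in H$, then $y^*\in\ovr D$ and $|x^*-y^*|=|x-y|$. If $y\notin H$, then $|x^*-y|\le|x-y|$. Hence $\rho(x^*)\le\rho(x)$, and Lemma \ref{le:parallel} gives \eqref{fold}.

\smallskip\noindent
{\it Step 2: $\Om$ is symmetric about $\pi$.}
Take chords $[p_n,q_n]$ that approach the supremum in \eqref{lambda}. By compactness we may assume that $p_n\to p\in\pa D$, and then $q_n\to p^*\in\pa D$. By \eqref{level}, $u(p_n,1)=u(q_n,1)$.

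If $p\notin\pi$, we get $u(p,1)=u(p^*,1)$. If $p\in\pi$, the chords shrink to $p\in\Om$, and Rolle's theorem gives $\pa_\ell u(p,1)=0$. In either case Lemma \ref{le:reflect} forces $\Om^*=\Om$.

\smallskip\noindent
{\it Step 3: conclusion.}
Let $c$ be the center of the smallest closed ball containing $\pa\Om$. This ball is unique, so $c\in\pi$ by Step 2. That is, $\lambda=c\cdot\ell$ for every $\ell$. Given distinct points $p,q\in\pa D$, choose $\ell=(p-q)/|p-q|$. Then \eqref{lambda} yields
\[
|p-c|^2-|q-c|^2=(p+q-2c)\cdot(p-q)\le0.
\]
Exchanging $p$ and $q$ gives equality, so $\pa D$ lies on a sphere $\pa B_r(c)$.

The set $E$ is nonempty, bounded and open, and its boundary lies on this sphere. Hence $E=B_r(c)$. By Lemma \ref{le:parallel}, $\Om$ is either $B_{r+R}(c)$ or $\{|x-c|>r-R\}$, and in the latter case $r>R$ by \eqref{domain}.
\end{proof}

\section{Short-time behavior of the solution}\label{sec:short}

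By \eqref{phi}, $\Phi$ is an increasing $C^2$ diffeomorphism of $(0,+\infty)$ onto $\mathbb R$. Its inverse $\Psi$ satisfies
\[
\Psi(0)=1,\qquad\Psi(-\infty)=0,\qquad\phi'(\Psi)\,\Psi'=\Psi.
\]
Put $k=N\delta_2/2$.

\begin{lemma}\label{le:barrier}
For $z\in\RN$ and $T,A\in\mathbb R$, let
\[
V(y,s)=-\frac{|y-z|^2}{4(s-T)}-k\log|s-T|+A.
\]
Then $w=\Psi(V)$ is a subsolution of \eqref{eq} for $s>T$, and a supersolution for $s<T$.
\end{lemma}

\begin{proof}
We have $\nabla\phi(w)=w\nabla V$, and
\[
V_s-|\nabla V|^2=-\frac k{s-T},\qquad\Delta V=-\frac N{2(s-T)}.
\]
Therefore
\[
w_s-\Delta\phi(w)=\Psi'(V)\bigl\{V_s-|\nabla V|^2-\phi'(w)\Delta V\bigr\}
=\Psi'(V)\,\frac{N\bigl(\phi'(w)-\delta_2\bigr)}{2(s-T)}.
\]
Since $\Psi'>0$ and $\phi'\le\delta_2$, this has the required sign.
\end{proof}

\begin{lemma}\label{le:bounds}
Let $B_\sigma(z)$ be any ball disjoint from $\Om$. For all $x\in\Om$ and $t>0$,
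\begin{align}
-4t\,\Phi(u(x,t))&\ge\frac{d(x)^2}{1+t}-4kt\log\Bigl(1+\frac1t\Bigr),\label{first}\\
-4t\,\Phi(u(x,t))&\le|x-z|^2+4kt\log\frac{4kt}{\sigma^2}.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Fix $x$ and $t$, let $T=t+t^2$, and consider
\[
V^+(y,s)=\frac{|y-x|^2}{4(T-s)}-\frac{d(x)^2}{4T}+k\log\frac T{T-s}
\qquad\text{for }|y-x|\le d(x),\ 0\le s\le t.
\]
By Lemma \ref{le:barrier}, $\Psi(V^+)$ is a supersolution. It is positive at $s=0$. Where $|y-x|=d(x)$ we have $V^+\ge0$, so $\Psi(V^+)\ge1\ge u$. By comparison, $\Phi(u(x,t))\le V^+(x,t)$, which is \eqref{first}.

Next, consider
\[
V^-(y,s)=-\frac{|y-z|^2}{4s}+k\log\frac{\sigma^2}{4ks}
\qquad\text{for }|y-z|\ge\sigma,\ s>0.
\]
With $\theta=\sigma^2/(4ks)$ we have $V^-\le k(\log\theta-\theta)<0$, and this bound tends to $-\infty$ as $s\to0^+$. Thus the subsolution $\Psi(V^-)$ is at most $1$ on $\ovr\Om$ and vanishes initially. By comparison in $\Om$, $V^-(x,t)\le\Phi(u(x,t))$, which is \eqref{second}.
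\end{proof}

\begin{proof}[Proof of Theorem \ref{th:var}]
The right-hand side of \eqref{first} tends to $d(x)^2$ uniformly on bounded sets.

For the other direction, let $\varepsilon>0$. By \eqref{domain}, the compact set $\pa\Om$ is covered by finitely many balls $B_\varepsilon(z_j)$ with $z_j\notin\ovr\Om$. Choose $\sigma>0$ smaller than every $\dist(z_j,\Om)$. Each $x\in\Om$ is within $d(x)+\varepsilon$ of some $z_j$, so \eqref{second} gives
\[
-4t\,\Phi(u(x,t))\le\bigl(d(x)+\varepsilon\bigr)^2+4kt\log\frac{4kt}{\sigma^2}.
\]
Let $t\to0^+$, and then $\varepsilon\to0^+$.
\end{proof}

\noindent
{\bf Remark.} If $\pa\Om$ is of class $C^2$ and $t$ is small, we may use in \eqref{second} the exterior tangent ball of radius $\sigma=t$ at a point of $\pa\Om$ nearest to $x$. Lemma \ref{le:bounds} then gives a rate:
\[
-4t\,\Phi(u(x,t))=d(x)^2+O\bigl(t\log(1/t)\bigr)
\]
uniformly on bounded subsets of $\Om$. Also, Theorem \ref{th:var} remains true for boundary values lying between two positive constants $b_1\le b_2$, as in \cite[Theorem 3.7]{MS10}. One only adds $\Phi(b_2)$ to $V^+$ and $\Phi(b_1)$ to $V^-$.

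\section{The Cauchy problem}\label{sec:cauchy}

Let $\Om$ satisfy \eqref{domain}, and now let $u$ be the bounded solution of
\begin{equation}\label{cauchy}
u_t=\Delta\phi(u)\ \text{ in }\RN\times(0,+\infty),\qquad
u=\chi_{\RN\setminus\Om}\ \text{ on }\RN\times\{0\}.
\end{equation}
Here $0<u<1$ everywhere for $t>0$.

\begin{theorem}
The conclusions of Theorems \ref{th:var} and \ref{th:sphere} remain true when \eqref{eq}--\eqref{ic} is replaced by \eqref{cauchy}.
\end{theorem}

\begin{proof}
The proof of \eqref{first} used only that $u\le1$ and that $u$ vanishes initially in a ball. So \eqref{first} still holds. The same proof applies outside $\ovr\Om$ to $1-u$, which solves \eqref{eq} with the nonlinearity $s\mapsto\phi(1)-\phi(1-s)$. It shows that $u\to1$ as $t\to0^+$, uniformly on compact subsets of $\RN\setminus\ovr\Om$.

Hence, if $\sigma<\dist(z,\Om)$, then $u\ge1/2$ on $\ovr{B_\sigma(z)}$ for all small $t$. Comparing $u$ with $\Psi\bigl(V^-+\Phi(1/2)\bigr)$ outside this ball gives \eqref{second} for small $t$, with the extra term $-4t\,\Phi(1/2)$ on the right. Theorem \ref{th:var} follows as before.

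For Theorem \ref{th:sphere}, only Lemma \ref{le:reflect} needs to be checked. Condition \eqref{fold} says that $u^*\le u$ initially in $H$, so $W\ge0$ in $H\times(0,+\infty)$. If $W$ vanished at some $(x_0,t_0)$ in this set, it would vanish in $H\times(0,t_0]$. Letting $t\to0^+$, we would find that $\Om$ and $\Om^*$ differ by a null set, and so have the same closure. By \eqref{domain}, $\Om$ is the interior of its closure, so $\Om=\Om^*$, which is excluded. Thus $W>0$, and Hopf's lemma applies as before.
\end{proof}

\end{document}
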